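\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{The Calabi functional and the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uh}{\underline{h}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\section{Introduction}

A destabilising flag in a holomorphic bundle over a Riemann surface forces every compatible connection to have a definite amount of curvature. This inequality of Atiyah and Bott \cite{AB} rests on a short local calculation. Donaldson \cite{D2} found its counterpart for a polarised manifold $(X,L)$: a test configuration $\cX$, with Futaki invariant $F_{\cX}$ and norm $N_p$, constrains the scalar curvature of every K\"ahler metric in $c_1(L)$ by
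\begin{equation}\label{eq:intro}
 N_p\,\Vert S-\hat S\Vert_{L^q}\geq -F_{\cX},\qquad p^{-1}+q^{-1}=1 .
\end{equation}
In particular a metric of constant scalar curvature can exist only when $(X,L)$ is K-semistable. Our aim is to show that (\ref{eq:intro}) also comes down to a local calculation, in which the analytical tool is the mean value inequality for subharmonic functions.

The known proofs follow two routes. The original one, of which there are accounts in \cite{PS2}, \cite{Sz} and a recent extension in \cite{Fr}, goes through projective embeddings. It needs the asymptotic expansion of the density of states \cite{T}, \cite{Ze}, \cite{C}, \cite{Lu}, with control of derivatives; the monotonicity of a moment map along a degeneration of cycles; and an equivariant Riemann-Roch formula on the singular central fibre. The other route goes through geodesics in the space of K\"ahler potentials and the Mabuchi functional; see Chen \cite{Ch}, Hisamoto \cite{H} (who treats real exponents $p$), Dervan \cite{De} and Xia \cite{X}. We use none of these tools, and we never have to construct a holomorphic section or solve a differential equation. What we take as known is the Riemann-Roch formula on $X$, Serre's finiteness and vanishing theorems, and the Hilbert polynomials which enter the statement of the result.

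The idea is to compare $L^k$ with $L^{2k}$. A test configuration assigns weights $w_\alpha$ to a suitable orthonormal basis $s_\alpha$ of $H^0(X,L^k)$, and the product $s_\alpha s_\beta$ has weight at most $w_\alpha+w_\beta$. If we know the norm of the multiplication map, then counting dimensions gives an upper bound for the total weight of $H^0(X,L^{2k})$. The mean value inequality estimates this norm to two orders in $k$. In the resulting bound the leading terms cancel, and the next terms give (\ref{eq:intro}).

Several of the ingredients are borrowed. The filtration defined by a test configuration is due to Witt Nystr\"om \cite{WN}. Combining a mean value bound for the density of states with a count of sections is a method of Berndtsson \cite{Bn} and Berman \cite{Bm}, which we carry one order further. Finski \cite{F1} studied multiplication of sections as restriction to the diagonal in $X\times X$, and showed that to leading order it is a multiple of a metric quotient map. In \cite{F2} he studied the sums $\sum w_\alpha\vert s_\alpha\vert^2$, including their superadditivity in $k$, and found their limit. These two papers are the closest to our argument. The same sums are, after normalisation, the Hamiltonians of \cite{D2}, and our last step with H\"older's inequality is adapted from there. What we have not found elsewhere is the second-order estimate of Proposition 2 and its use to bound the Futaki invariant.

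\section{Test configurations and the inequality}

Let $L$ be an ample line bundle on a compact complex manifold $X$ of dimension $n$, let $\omega$ be a K\"ahler metric in $c_1(L)$, and put $d\mu=\omega^n/n!$. We normalise the scalar curvature $S=S(\omega)$ as in \cite{D2}, so that
$$ S\,d\mu=\tfrac12\,{\rm Ric}\wedge\frac{\omega^{n-1}}{(n-1)!}, $$
where the Ricci form ${\rm Ric}$ represents $c_1(X)$. The mean value of $S$ is written $\hat S$.

By a test configuration \cite{D1} we mean a scheme $\cX$ with a flat projective morphism $t:\cX\to\bC$ and a relatively ample line bundle $\cL$, together with a $\bC^*$-action on $(\cX,\cL)$ covering the standard one on $\bC$, and an identification of the fibre $(X_1,\cL)$ with $(X,L^r)$ for some $r>0$. We assume nothing about the singularities of $\cX$. The group acts on functions and sections by pull-back, so that $t$ has weight $+1$; this gives the signs of \cite{D2}. Let $A_k$ be the generator of the action on $U_k=H^0(X_0,\cL^k)$ and let $\uA_k$ be its trace-free part. For large $k$ the following quantities are polynomials in $k$ (see \cite{D1}, \cite{D2}), and we name their first coefficients:
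\begin{align}
 \dim U_k&=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\label{eq:a}\\
 \Tr A_k&=b_0k^{n+1}+b_1k^n+O(k^{n-1}),\label{eq:b}\\
 \Tr A_k^2&=Qk^{n+2}+O(k^{n+1}).\nonumber
\end{align}
The Futaki invariant and the norms of $\cX$ are
$$ F_{\cX}=b_1-\frac{a_1b_0}{a_0},\qquad
 N_p=\liminf_{k\to\infty}\left(k^{-n-p}\Tr\vert\uA_k\vert^p\right)^{1/p}. $$
Here $p\geq1$ is any real number. When $p$ is an even integer the lower limit is a limit, and $N_p$ is the norm defined in \cite{D2}.

We can now give the two forms of Donaldson's result. We clear the denominators, so that configurations of norm zero need not be excluded.

\begin{thm}
Every test configuration for $(X,L)$ and every K\"ahler metric $\omega$ in $c_1(L)$ satisfy
$$ r^{(n-2)/2}\sqrt{Q}\ \Vert S(\omega)\Vert_{L^2}\geq -b_1 . $$
\end{thm}

\begin{thm}
With the same hypotheses, for $1\leq p<\infty$ and $p^{-1}+q^{-1}=1$,
$$ r^{(n/q)-1}N_p\ \Vert S(\omega)-\hat S\Vert_{L^q}\geq -F_{\cX}. $$
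\end{thm}

Passing from $(L,\omega)$ to $(L^r,r\omega)$ multiplies the $L^q$ norms of $S$ and $S-\hat S$ by $r^{(n/q)-1}$. So it is enough to treat $r=1$, and we assume this from here on. Write $V_k=H^0(X,L^k)$. By flatness $\dim V_k=\dim U_k$ for large $k$, and the Riemann-Roch formula says that
\begin{equation}\label{eq:RR}
 a_0=\int_Xd\mu,\qquad a_1=\int_XS\,d\mu .
\end{equation}

\section{Differential geometric estimates}

The test configuration plays no part in this section. Choose a Hermitian metric on $L$ with curvature $-2\pi i\omega$, and give $V_k$ the $L^2$ norm defined by this metric and $d\mu$. The density of states is $\rho_k=\sum\vert s_\alpha\vert^2$, where $s_\alpha$ is an orthonormal basis of $V_k$. Equivalently, $\rho_k(x)$ is the maximum of $\vert s(x)\vert^2$ over sections of norm $1$. Throughout, $k$ is large and $C$ denotes a constant independent of $k$, which may change from line to line.

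We need two estimates: one for restricting a section to a point of $X$, and one for restricting a section to the diagonal of $X\times X$.

\begin{prop}
We have $k^{-n}\rho_k\leq 1+S/k+C/k^2$ everywhere on $X$, and
$$ \Vert k^{-n}\rho_k-1-S/k\Vert_{L^1}=O(k^{-2}). $$
\end{prop}

\begin{prop}
There is a constant $C$ such that the function
$$ \theta_k=\Big(\frac2k\Big)^n\Big(1-\frac{3S}{2k}-\frac{C}{k^2}\Big) $$
satisfies, for every holomorphic section $T$ of $L^k\boxtimes L^k$ over $X\times X$,
$$ \int_X\vert T(x,x)\vert^2\,\theta_k(x)\,d\mu(x)\leq\int_{X\times X}\vert T\vert^2\,d\mu\,d\mu . $$
\end{prop}

Proposition 1 is a weak form of the usual expansion of $\rho_k$. We prove it along with Proposition 2, since both follow from one lemma. Let $B$ be the closed ball of radius $\epsilon$ about $0$ in $\bC^n$, with Lebesgue measure $dv$, and put $\Delta=\sum\partial^2/\partial v_i\partial\bar v_i$.

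\begin{lem}
Let $\psi,u$ be smooth real functions on $B$ with $\psi(0)=u(0)=0$ and $\Delta\psi(0)=n\pi$. Then for $\tau\geq1$ and any holomorphic function $f$ on $B$,
$$ \vert f(0)\vert^2\leq\tau^n\exp\left(\frac{\Delta^2\psi(0)}{2\pi^2\tau}-\frac{\Delta u(0)}{\pi\tau}+\frac{C}{\tau^2}\right)\int_B\vert f\vert^2e^{u-\tau\psi}\,dv, $$
where $C$ depends only on $n$, $\epsilon$ and bounds for the $C^6$ norms of $\psi$ and $u$.
\end{lem}

For the proof, let $d\sigma=c_\tau e^{-\pi\tau\vert v\vert^2}dv$ be the Gaussian probability measure on $B$. Up to errors exponentially small in $\tau$, the constant $c_\tau$ is $\tau^n$ and the mean of $v^I\bar v^I$ is $I!\,(\pi\tau)^{-\vert I\vert}$, for a multi-index $I$. All other monomials have mean zero. So Taylor's formula, with remainder $O(\vert v\vert^6)$, gives for any smooth function $\chi$
\begin{equation}\label{eq:gauss}
 \int_B\chi\,d\sigma=\chi(0)+\frac{\Delta\chi(0)}{\pi\tau}+\frac{\Delta^2\chi(0)}{2\pi^2\tau^2}+O(\tau^{-3}).
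\end{equation}
Put $W=\tau(\psi-\pi\vert v\vert^2)-u$. We may suppose that $f(0)\neq0$. Using first the mean value inequality for the subharmonic function $\log\vert f\vert^2$, and then the concavity of the logarithm, we get
$$ \log\vert f(0)\vert^2\leq\int_B\log\vert f\vert^2\,d\sigma\leq\int_BW\,d\sigma+\log\int_B\vert f\vert^2e^{-W}d\sigma . $$
Now $e^{-W}d\sigma=c_\tau e^{u-\tau\psi}dv$. Applying (\ref{eq:gauss}) to $\psi-\pi\vert v\vert^2$ and to $u$ shows that the mean of $W$ is $\Delta^2\psi(0)/(2\pi^2\tau)-\Delta u(0)/(\pi\tau)+O(\tau^{-2})$. This proves the lemma.

\medskip

We apply the lemma in holomorphic normal coordinates, chosen to vary smoothly with their centre $x$. In a chart with Christoffel symbols $\Gamma$, the formula
$$ \zeta_x(y)=(y-x)+\tfrac12\Gamma_x(y-x,y-x) $$
defines a holomorphic map from a neighbourhood of $x$ to $T_xX$, with $\zeta_x=0$, $d\zeta_x={\rm id}$ and $\nabla d\zeta_x=0$ at the point $x$. These conditions are preserved by convex combinations, so a partition of unity in the variable $x$ gives such a family over all of $X$. Let $\gamma_x$ be the inverse of $\zeta_x$. For small $\epsilon$ it is defined on a neighbourhood of the $\epsilon$-ball $B\subset T_xX$, and $\gamma_x(v)$ is smooth in $(x,v)$ and holomorphic in $v$.

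Fix $x$ and identify $T_xX$ isometrically with $\bC^n$. In the chart $\gamma_x$ we have $\omega=\frac i2\sum g_{i\bar j}\,dv_i\wedge d\bar v_j$ with $g_{i\bar j}=\delta_{ij}+O(\vert v\vert^2)$, and $d\mu=G\,dv$ with $G=\det(g_{i\bar j})$. Take a local holomorphic frame of $L$ with squared length $e^{-\phi}$, scaled so that $\phi(0)=0$. Then $\partial_i\bar\partial_j\phi=\pi g_{i\bar j}$ and ${\rm Ric}=-\frac{i}{2\pi}\partial\bar\partial\log G$. Since $\log G=\sum_i(g_{i\bar i}-1)+O(\vert v\vert^4)$, we find
\begin{equation}\label{eq:curv}
 \Delta\phi(0)=n\pi,\qquad \Delta\log G(0)=-2\pi S(x),\qquad \Delta^2\phi(0)=-2\pi^2S(x).
\end{equation}
If $\epsilon$ is small the frames can be taken to be constant multiples of those in a fixed finite collection. Then, by compactness, all the estimates below are uniform in $x$.

\medskip

To prove Proposition 1, apply Lemma 1 to the function representing a section $s\in V_k$, with $\tau=k$, $\psi=\phi$ and $u=\log G$. By (\ref{eq:curv}),
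$$ \vert s(x)\vert^2\leq k^n\exp\left(\frac{-S(x)+2S(x)}{k}+\frac{C}{k^2}\right)\Vert s\Vert^2, $$
which gives the first assertion. Thus $1+S/k+C/k^2-k^{-n}\rho_k$ is non-negative. Its integral is $O(k^{-2})$, by (\ref{eq:a}), (\ref{eq:RR}) and the identity $\int\rho_k\,d\mu=\dim V_k$. This gives the second assertion.

\medskip

To prove Proposition 2, consider the map
$$ \Phi(x,v)=(\gamma_x(v),\gamma_x(-v)). $$
It takes the zero section of $TX$ to the diagonal of $X\times X$, and its derivative there is $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)$. So for small $\epsilon$ it embeds the bundle of $\epsilon$-balls in $X\times X$. We claim that on the ball over a point $x_0$, with $G$ formed in the chart $\gamma_{x_0}$,
\begin{equation}\label{eq:jac}
 \Phi^*(d\mu\,d\mu)=4^nG(v)G(-v)J(v)\,dv\,d\mu(x),
\end{equation}
where $J(0)=1$ and $\Delta\log J(0)=0$.

To see this, write everything in the chart $\gamma_{x_0}$, which also trivialises $TX$ near $x_0$. At $x=x_0$ the measure $dv\,d\mu(x)$ is the Lebesgue measure of these coordinates. Put $\Phi=(m+\delta,m-\delta)$, so that
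$$ m=\tfrac12(\gamma_x(v)+\gamma_x(-v)),\qquad\delta=\tfrac12(\gamma_x(v)-\gamma_x(-v)). $$
This linear substitution accounts for the factor $4^n$. When $x=x_0$ we have $m=0$ and $\delta=v$ for all $v$. Hence the real Jacobian matrix of $(x,v)\mapsto(m,\delta)$ at $(x_0,v)$ is block triangular, and its determinant is $J(v)=\det(\partial m/\partial x)$. Now $m$ is holomorphic and even in $v$, and $m(x,0)=x$. So $\partial m/\partial x=1+E(v)$, where the entries of the real matrix $E$ are pluriharmonic and $O(\vert v\vert^2)$. Therefore $\log J=\Tr E+O(\vert v\vert^4)$ with $\Tr E$ harmonic, and the claim follows.

On the ball over any point $x$ we can write $\vert T(\Phi(x,v))\vert^2=\vert f(v)\vert^2e^{-k\phi(v)-k\phi(-v)}$, with $f$ holomorphic. We apply Lemma 1 with
$$ \tau=2k,\qquad\psi=\tfrac12(\phi(v)+\phi(-v)),\qquad u=\log\big(G(v)G(-v)J(v)\big). $$
This time $\Delta^2\psi(0)=-2\pi^2S(x)$ and $\Delta u(0)=-4\pi S(x)$, so
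$$ \vert T(x,x)\vert^2\leq(2k)^n\exp\left(\frac{-S(x)+4S(x)}{2k}+\frac{C}{k^2}\right)\int_B\vert T(\Phi(x,v))\vert^2e^{u}\,dv . $$
Since $1-y\leq e^{-y}$, it follows that
$$ \theta_k(x)\vert T(x,x)\vert^2\leq4^n\int_B\vert T(\Phi(x,v))\vert^2e^u\,dv. $$
We integrate over $x$. By (\ref{eq:jac}) the right hand side becomes the integral of $\vert T\vert^2$ over the image of $\Phi$, and Proposition 2 is proved.

\medskip

The constants can be checked on the round $\bC\mathbf{P}^1$ of area $1$, where $S=1$. By symmetry $\rho_k=k+1$, and the best constant in place of $\theta_k$ is $(2k+1)/(k+1)^2=\frac2k\big(1-\frac3{2k}+O(k^{-2})\big)$.

\section{A finite-dimensional inequality}

By a filtration of a finite-dimensional vector space $V$ we mean an increasing family of subspaces $V(j)$, $j\in\mathbf{Z}$, equal to $0$ for $j\ll0$ and to $V$ for $j\gg0$. Its {\it weights} are the integers $j$, each counted $\dim V(j)/V(j-1)$ times. Thus $\dim V(j)$ is the number of weights not exceeding $j$.

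\begin{prop}
Let $V$ be a Hermitian space with a filtration whose weights are all non-positive and have sum $w$. Let $R$ be a linear map of norm at most $1$ from another Hermitian space to $V$. Suppose that $e_1,\dots,e_N$ are orthonormal vectors with $Re_i\in V(\ell_i)$, for integers $\ell_i\leq0$. Then
$$ w\leq\sum_i\ell_i\Vert Re_i\Vert^2 . $$
\end{prop}

To prove this, fix $j$ and take an orthonormal basis $f_a$ of $V(j)$. By Bessel's inequality,
$$ \sum_{\ell_i\leq j}\Vert Re_i\Vert^2=\sum_a\sum_{\ell_i\leq j}\vert\langle e_i,R^*f_a\rangle\vert^2\leq\sum_a\Vert R^*f_a\Vert^2\leq\dim V(j). $$
Now add these inequalities over all $j\leq-1$. On the left the term $\Vert Re_i\Vert^2$ occurs $-\ell_i$ times, and on the right the total is $-w$. This is the required result.

\section{Algebro-geometric asymptotics}

All that we need from the test configuration is the following standard fact (compare \cite{WN}, and \cite{PS1} for the last part).

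\begin{lem}
For large $k$ there are filtrations $V_k(j)$ of the spaces $V_k$ such that
\begin{itemize}
\item the weights of $V_k$ are the eigenvalues of $A_k$, with their multiplicities;
\item $V_k(i)\cdot V_k(j)\subset V_{2k}(i+j)$;
\item the weights of $V_k$ lie in $[-\nu k,\nu k]$, for an integer $\nu$ independent of $k$.
\end{itemize}
\end{lem}

Indeed, $M_k=H^0(\cX,\cL^k)$ is a finitely generated $\bC[t]$-module, graded by the action and torsion-free by flatness. So it has a basis of homogeneous elements $\sigma_\alpha$, of weights $w_\alpha$ say. For large $k$ we have $H^1(\cX,\cL^k)=0$, so restriction gives $M_k/tM_k=U_k$ and $M_k/(t-1)M_k=V_k$. Thus the $\sigma_\alpha$ restrict to bases of both spaces, and the $w_\alpha$ are the eigenvalues of $A_k$. Define $V_k(j)$ to be the image in $V_k$ of the weight $j$ part of $M_k$. That part is spanned by the $t^{j-w_\alpha}\sigma_\alpha$ with $w_\alpha\leq j$, which gives the first property. The second holds because weights add under multiplication. The third holds because, $\cL$ being ample on $X_0$, the ring $\bigoplus U_k$ is generated over the finite-dimensional algebra $U_0$ by finitely many weight vectors of positive degree.

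\medskip

By the Gram-Schmidt process we can choose an orthonormal basis $s_\alpha$ of $V_k$ with $s_\alpha\in V_k(w_\alpha)$. We define a function on $X$ by
$$ h_k=k^{-n-1}\sum_\alpha w_\alpha\vert s_\alpha\vert^2 . $$

\begin{prop}
As $k\to\infty$,
$$ \int_XS\,h_k\,d\mu\leq b_1+O(k^{-1}). $$
\end{prop}

We postpone the proof and first deduce the two theorems. For any real number $c$, convexity of $\vert\cdot\vert^p$ gives the pointwise inequality
$$ \vert h_k-ck^{-n}\rho_k\vert^p\leq(k^{-n}\rho_k)^{p-1}\,k^{-n-p}\sum_\alpha\vert w_\alpha-ck\vert^p\vert s_\alpha\vert^2 . $$
We integrate this and use the upper bound in Proposition 1 to get
\begin{equation}\label{eq:norm}
 \Vert h_k-ck^{-n}\rho_k\Vert_{L^p}^p\leq(1+C/k)\,k^{-n-p}\Tr\vert A_k-ck\vert^p,
\end{equation}
with $C$ independent of $c$. Taking $c=0$ and $p=2$, we see that $\limsup\Vert h_k\Vert_{L^2}\leq\sqrt Q$. Proposition 4 gives $-b_1\leq\Vert S\Vert_{L^2}\Vert h_k\Vert_{L^2}+O(k^{-1})$, and Theorem 1 follows.

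For Theorem 2 we take
$$ c=c_k=\frac{\Tr A_k}{k\dim U_k}=\frac{b_0}{a_0}+O(k^{-1}), $$
so that $A_k-c_kk=\uA_k$, and the function $\uh_k=h_k-c_kk^{-n}\rho_k$ has integral zero. By Proposition 1 and (\ref{eq:RR}),
\begin{equation}\label{eq:Srho}
 \int_XS\,k^{-n}\rho_k\,d\mu=a_1+O(k^{-1}).
\end{equation}
Combining this with Proposition 4, we have
$$ \int_X(S-\hat S)\,\uh_k\,d\mu=\int_XS\,\uh_k\,d\mu\leq b_1-\frac{a_1b_0}{a_0}+O(k^{-1})=F_{\cX}+O(k^{-1}). $$
So $-F_{\cX}\leq\Vert S-\hat S\Vert_{L^q}\Vert\uh_k\Vert_{L^p}+O(k^{-1})$ by H\"older's inequality. Since $\liminf\Vert\uh_k\Vert_{L^p}\leq N_p$ by (\ref{eq:norm}), this proves Theorem 2.

\subsection{Proof of Proposition 4}

Suppose that we lower all the weights of $V_k$ by $\nu k$, for every $k$. The filtrations keep their multiplicative property, $b_i$ becomes $b_i-\nu a_i$, and $h_k$ becomes $h_k-\nu k^{-n}\rho_k$. In view of (\ref{eq:Srho}), the statement to be proved is unchanged. So we may assume that the weights of $V_k$ lie in $[-2\nu k,0]$. Notice that $\vert h_k\vert\leq2\nu k^{-n}\rho_k$, so the functions $h_k$ are uniformly bounded.

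For large $k$ the function $\theta_k$ is positive, and we give $V_{2k}$ the Hermitian norm $\left(\int\vert s\vert^2\theta_k\,d\mu\right)^{1/2}$. Elements of $V_k\otimes V_k$ are sections over $X\times X$, the tensor product norm is their $L^2$ norm, and multiplication
$$ R:V_k\otimes V_k\to V_{2k} $$
is restriction to the diagonal. Thus Proposition 2 says that $R$ has norm at most $1$. The vectors $s_\alpha\otimes s_\beta$ are orthonormal, and their images lie in $V_{2k}(w_\alpha+w_\beta)$. By Proposition 3,
\begin{equation}\label{eq:double}
 \Tr A_{2k}\leq\sum_{\alpha,\beta}(w_\alpha+w_\beta)\int_X\vert s_\alpha\vert^2\vert s_\beta\vert^2\theta_k\,d\mu=2k^{n+1}\int_Xh_k\rho_k\theta_k\,d\mu .
\end{equation}
By Proposition 1 and the formula for $\theta_k$, the function $2^{-n}\rho_k\theta_k$ differs from
$$ 1+\frac Sk-\frac{3S}{2k}=1-\frac{S}{2k} $$
by $O(k^{-2})$ in $L^1$. We divide (\ref{eq:double}) by $(2k)^{n+1}$, and use (\ref{eq:b}) and the boundedness of $h_k$, to obtain
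$$ b_0+\frac{b_1}{2k}\leq\int_Xh_k\,d\mu-\frac1{2k}\int_XS\,h_k\,d\mu+O(k^{-2}). $$
But the $s_\alpha$ have norm $1$, so
$$ \int_Xh_k\,d\mu=k^{-n-1}\Tr A_k=b_0+\frac{b_1}k+O(k^{-2}). $$
The terms $b_0$ cancel, and on multiplying by $2k$ we arrive at Proposition 4.

\medskip

We end with two remarks. Letting $p\to\infty$ in Theorem 2 gives the endpoint case $q=1$, with $N_\infty=\liminf_{p\to\infty}N_p$. Also, the scheme $\cX$ entered only through Lemma 2 and the expansion (\ref{eq:b}). So Theorem 2 holds, with the same proof, for any multiplicative, linearly bounded filtrations of the spaces $V_k$ whose total weights have such an expansion, whether or not they come from a test configuration.

\end{document}
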